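\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coroll}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the asymptotics of $BCK(p)$-terms]
{A short proof of the asymptotic formula for the number of $BCK(p)$-terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodini recently found the asymptotic number of closed lambda-terms of size $n$ in which no
abstraction binds more than $p$ variables. His proof uses a Borel transform, the theory of
irregular singular points and the saddle point method. We give a short proof which works on the
counting recurrence itself. After division by an explicit product, the recurrence says that each
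term is a weighted average of the preceding ones, up to a summable error, and a sum of squares
shows that the quotient converges. The argument covers all $p\ge1$ at once. It also gives a closed
formula for the coefficients in the exponential factor and confirms the conjectured power of $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lambda-terms are generated from variables by two operations: the application $(T_1*T_2)$ of one
term to another, and the abstraction $\lambda a.T$, which binds the free occurrences of $a$ in
$T$. A term without free variables is \emph{closed}. If, in addition, no abstraction binds more
than $p$ occurrences, it is a \emph{$BCK(p)$-term}. We identify terms which differ only in the
names of their variables, and we let each variable occurrence, abstraction and application
contribute $1$ to the size.

The number $f_n^{(p)}$ of $BCK(p)$-terms of size $n$ grows like a fractional power of $n!$ and
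obeys a nonlinear recurrence of unbounded order. Its asymptotic behaviour for $p\ge2$ was
established by Bodini \cite{Bo26}. The purpose of this paper is to derive his results directly from
that recurrence.

\subsection*{Main results}
The first statement is Theorem~1 of \cite{Bo26}.

\begin{theorem}\label{thm:main2}
There is a constant $A>0$ such that, as $n\to\infty$,
\begin{multline*}
f_n^{(2)}\sim A\, n^{2n/5} 2^{n/5} e^{-2n/5}\, n^{-3/5}\\
\times\exp\left(2^{-8/5}n^{4/5}+\frac{7\cdot 2^{4/5}}{15}n^{3/5}
-\frac{17\cdot 2^{1/5}}{75}n^{2/5}-\frac{41\cdot 2^{3/5}}{500}n^{1/5}\right).
\end{multline*}
\end{theorem}

For a fixed $p\ge1$ put
\begin{gather*}
d=2p+1,\qquad \mu=\frac pd,\qquad \varrho=\Bigl(\frac{2^p}{p!}\Bigr)^{1/d},\\
E(x)=\sum_{k=0}^p\frac{x^k}{k!},\qquad N(x)=\frac12\,x\,E(x)\bigl(E(x)-1\bigr).
\end{gather*}
The polynomial $N$ has degree $d$. We write $N^{1/d}$ for the root which is positive for $x>0$,
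and $[x^{-1}]$ for the coefficient of $x^{-1}$ in a Laurent expansion at infinity.

\begin{theorem}\label{thm:mainp}
Let $p\ge1$.
\begin{enumerate}
\item[(i)] We have $\log f^{(p)}_n=\mu\log n!+n\log\varrho+o(n)$.
\item[(ii)] There is a constant $A_p>0$ such that
\[
f^{(p)}_n\sim A_p\,n^{\mu n}\bigl(\varrho e^{-\mu}\bigr)^n
\exp\Bigl(\sum_{m=1}^{2p}e_mn^{m/d}\Bigr)\,n^{\beta_p},
\]
where $\beta_1=-\frac16$, $\beta_p=-\frac32\mu$ for $p\ge2$, and
\begin{equation}\label{em}
e_m=-\frac{d}{m(d-m)}\,[x^{-1}]\,\frac{E'(x)}{E(x)}\,N(x)^{1-m/d}.
\end{equation}
\end{enumerate}
\end{theorem}

This contains Theorem~2 of \cite{Bo26}, where (ii) is proved for $p\ge2$ with constants defined by
a recursion. The exponent $\beta_p$ is written there as $\sigma_p(p+1)/(2p+1)$. So we obtain
$\sigma_p=-\frac{3p}{2(p+1)}$, the value which Bodini proposed on the basis of computations for
$p\le5$.

Both theorems are expansions of one product formula. As $N$ increases from $0$ to $\infty$ on the
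positive axis, there is for each $j\ge1$ a unique $x_j>0$ with $N(x_j)=j$. Let $\Phi_0=1$ and,
with $\delta$ denoting the Kronecker symbol,
\begin{equation}\label{Phi}
\Phi_n=n^{\gamma}\prod_{j=1}^nE(x_j)\quad(n\ge1),\qquad\text{where}\quad
\gamma=\frac{\delta_{p,1}-2p}{d}.
\end{equation}

\begin{theorem}\label{thm:product}
For every $p\ge1$, the quotient $f_n^{(p)}/\Phi_n$ has a finite and positive limit.
\end{theorem}

\subsection*{Method}
The recurrence for $f_n^{(p)}$ has nonnegative coefficients, and $\Phi_n$ satisfies it up to a
relative error $O(n^{-1-1/d})$. Hence $f_n^{(p)}/\Phi_n$ is, up to a summable error, a weighted
average of its last few values. Almost all the weight lies on the shift by $d$, so one has to
exclude that the limit depends on $n$ modulo $d$. Abstractions which bind nothing put a weight of
order $n^{-\mu}$ on the shift by $1$. These weights have a divergent sum, and this is enough
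(Lemma~\ref{lem:average}).

No differential equation, contour integral or machine computation is needed. The only outside facts
we use are Stirling's formula and the inversion of a convergent power series.

\subsection*{Related work}
The case $p=1$ is due to Bodini, Gardy and Jacquot \cite{BGJ13}. The functional equation for
general $p$ comes from Bodini, Gardy, Gittenberger and Jacquot \cite{BGGJ13}, and the case $p=2$
was studied by Bodini and Gittenberger \cite{BG14}. In \cite{Bo26}, the quadratic term of the
equation is removed, the Borel transform of the resulting series is analyzed by means of the
Hukuhara--Turrittin theorem and Hayman's method, and the quadratic term is restored with a Green's
function. We keep two ideas of that paper: the use of the recurrence in its positive form, and the
stepwise lowering of an exponential bound in Lemma~\ref{lem:bounded}.

Approximate solutions such as \eqref{Phi} belong to the classical Birkhoff--Trjitzinsky method,
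surveyed by Wimp and Zeilberger \cite{WZ85}; we do not need its existence theorems. Backhausz and
M\'ori \cite{BM12} treat renewal-like recurrences by normalizing the solution and bounding its
running maximum and minimum, as we do. Their theorem requires aperiodic limiting weights and
corrections of order $1/n$, and both conditions fail here. The proof of Lemma~\ref{lem:average}
adapts the quadratic Lyapunov functions and the ``infinite flow'' condition used for averaging
dynamics, see Touri and Nedi\'c \cite{TN11}. For other ways of obtaining stretched exponentials
from recurrences, see \cite{EFW21, EST26}.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} sets up the recurrence. Section~\ref{sec:product} expands $\Phi_n$ and
inserts it into the recurrence. Section~\ref{sec:conv} proves the three theorems, and
Section~\ref{sec:concl} comments on the linearized sequence. From now on $p$ is fixed,
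$f_n=f_n^{(p)}$, and implied constants may depend on $p$. We write
\[
\eps_n=n^{-1-1/d},\qquad\text{so that}\qquad\sum_n\eps_n<\infty .
\]

\section{$BCK(p)$-terms and their recurrence}\label{sec:prelim}

We use the usual description of terms by trees. A \emph{Motzkin tree} is a rooted plane tree whose
nodes are leaves, unary or binary; these stand for variables, abstractions and applications.

\begin{definition}
A \emph{$BCK(p)$-term} of size $n$ is a Motzkin tree with $n$ nodes in which every leaf is
assigned to one of its unary ancestors, said to \emph{bind} it, and no node binds more than $p$
leaves.
\end{definition}

Clearly $f_0=f_1=0$, $f_2=1$, and $f_n\ge1$ for $n\ge2$. Let $F(z)=\sum_nf_nz^n$, and let
$M=M(z,u)$ count Motzkin trees by nodes ($z$) and leaves ($u$), so that $M=uz+zM+zM^2$. We include
the proof of the following known equation.

\begin{prop}[\cite{BGGJ13}]\label{prop:equation}
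As formal power series,
\begin{equation}\label{bck}
F(z)=z\sum_{l=0}^p[u^l]M+z\sum_{l=0}^p[u^l]F\Bigl(\frac z{1-2zM}\Bigr)+zF(z)^2 .
\end{equation}
\end{prop}

\begin{proof}
Terms with a binary root give $zF^2$. Suppose that the root is unary, and let $T$ be the tree below
it. Call a subtree of $T$ \emph{pure} if all its leaves are bound by the root. Its unary nodes then
bind nothing, so it is just a Motzkin tree. The terms for which $T$ is pure give the first summand.

Otherwise, each maximal pure subtree hangs from a binary node whose other subtree is not pure.
Deleting these pure subtrees and suppressing these binary nodes turns $T$ into a $BCK(p)$-term.
Conversely, $T$ arises from this term in a unique way by inserting above each node a chain of
binary nodes, possibly empty, each carrying a pure tree on its left or on its right. This is the
substitution $z\mapsto z/(1-2zM)$. In both cases $u$ marks the leaves bound by the root, of which
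there are at most $p$.
\end{proof}

Let $a_n$ be the coefficient of $z^n$ in the first summand of \eqref{bck}, and put
\[
B_k(z)=\sum_sb_{k,s}z^s=z(2z)^k\sum_{l=0}^p[u^l]M^k\qquad(0\le k\le p).
\]
With $t=z/(1-z)$ we have $M=t(u+M^2)$. Thus $M/(ut)=1+ut^2+\cdots$ is a power series in $ut^2$
with nonnegative coefficients, and $M^k=(ut)^k(1+kut^2+\cdots)$. Therefore
\begin{equation}\label{Bk}
B_k(z)=z\Bigl(\frac{2z^2}{1-z}\Bigr)^k+
\begin{cases}
k2^kz^{2k+3}+O(z^{2k+4})&\text{if }k<p,\\
0&\text{if }k=p.
\end{cases}
\end{equation}
In particular $b_{k,s}=0$ for $s<2k+1$. The numbers $a_s$ and $b_{k,s}$ are nonnegative. They are
$O(2^s)$, since their generating functions are polynomials in $z$ and $t$.

We expand $(1-2zM)^{-j}=\sum_k\binom{j+k-1}k(2zM)^k$ in \eqref{bck}, and we count the two extreme
terms $f_2f_{n-3}=f_{n-3}$ of the convolution with the linear part. For $n\ge6$ this gives
\begin{equation}\label{rec}
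f_n=a_n+\sum_{s=1}^{n-2}c_s(n)f_{n-s}+\sum_{i=3}^{n-4}f_if_{n-1-i},
\end{equation}
where
\begin{equation}\label{cs}
c_s(n)=2\delta_{s,3}+\sum_{k=0}^pb_{k,s}\binom{n-s+k-1}{k}.
\end{equation}
Note that $c_1(n)=1$, and that $0\le c_s(n)=O(2^sn^p)$ uniformly for $1\le s\le n-2$.

\begin{lemma}\label{lem:crude}
For $n\ge1$ we have $f_n\le3^nn^{\mu(n+1)}$.
\end{lemma}

\begin{proof}
A term with $l$ leaves has $l-1$ binary nodes and at least $l/p$ unary nodes. So
$n\ge2l-1+l/p$, that is, $l\le\mu(n+1)$. There are at most $3^n$ Motzkin trees with $n$ nodes, and
at most $n$ ways to bind each leaf.
\end{proof}

\section{The product $\Phi_n$}\label{sec:product}

Put $y_n=1/E(x_n)\in(0,1)$. The equation $N(x_n)=n$ says that $x_n=2ny_n^2/(1-y_n)$. Hence
\begin{equation}\label{char}
\sum_{k=0}^p\frac{n^k}{k!}\,y_n\Bigl(\frac{2y_n^2}{1-y_n}\Bigr)^k=y_nE(x_n)=1 .
\end{equation}
This identity is the reason for the definition of $N$. It is the characteristic equation of the
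linear part of \eqref{rec} when $n$ is frozen and only the main terms of \eqref{Bk} and \eqref{cs}
are kept. The factor $n^\gamma$ in \eqref{Phi} will compensate for what has been left out.

\subsection{Expansion of the product}

\begin{lemma}\label{lem:expansion}
For large $n$ there is a convergent expansion
\begin{equation}\label{logE}
\log E(x_n)=\log\varrho+\mu\log n+\sum_{j\ge1}\ell_jn^{-j/d},\qquad
\ell_j=-\frac1j\,[x^{-1}]\frac{E'}{E}N^{j/d}.
\end{equation}
Moreover $\ell_d=0$.
\end{lemma}

\begin{proof}
Near $x=\infty$, the function $N^{-1/d}$ is analytic in $1/x$ with a simple zero, so $1/x$ is a
convergent power series in $N^{-1/d}$. The function $E/N^\mu$ is also analytic in $1/x$, and its
value at infinity is $(2\,p!^2)^{\mu}/p!=\varrho$. Thus, for some real numbers $\ell_i$,
\[
\log E=\log\varrho+\mu\log N+\sum_{i\ge1}\ell_iN^{-i/d},
\]
and we may put $x=x_n$. To find $\ell_j$, differentiate and multiply by $N^{j/d}$:
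\[
\frac{E'}EN^{j/d}=\mu\,\frac{N'}NN^{j/d}-\sum_{i\ge1}\frac{i\ell_i}d\,\frac{N'}NN^{(j-i)/d}.
\]
For an integer $h\ne0$, the series $(N'/N)N^{h/d}$ is the derivative of a Laurent series and has no
term in $x^{-1}$. Since $[x^{-1}]N'/N=d$, the coefficient of $x^{-1}$ on the right is $-j\ell_j$.
Finally, $NE'/E$ is a polynomial, so $\ell_d=0$.
\end{proof}

\begin{coroll}\label{cor:Phi}
With $e_m$ and $\beta_p$ as in Theorem~\ref{thm:mainp}, there is a constant $C>0$ such that
\[
\Phi_n\sim C\,n^{\mu n}\bigl(\varrho e^{-\mu}\bigr)^n
\exp\Bigl(\sum_{m=1}^{2p}e_mn^{m/d}\Bigr)\,n^{\beta_p}.
\]
\end{coroll}

\begin{proof}
Sum \eqref{logE} over $n$. The terms with $j>d$ add up to $O(\eps_n)$, which is summable. For
$j<d$ we have $\sum_{i\le n}i^{-j/d}=\frac d{d-j}n^{1-j/d}+\text{const}+o(1)$. As
$e_m=\frac dm\ell_{d-m}$, we get
\[
\log\Phi_n=\mu\log n!+n\log\varrho+\sum_{m=1}^{2p}e_mn^{m/d}+\gamma\log n+\text{const}+o(1).
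\]
Now apply Stirling's formula and note that $\gamma+\mu/2=\beta_p$.
\end{proof}

\subsection{The product as an approximate solution}
Let $S=3d$. For $1\le s\le S$ and $n\ge S+2$ we define the weights
\[
w_s(n)=c_s(n)\,\frac{\Phi_{n-s}}{\Phi_n}\ge0 .
\]

\begin{lemma}\label{lem:weights}
As $n\to\infty$,
\[
\sum_{s=1}^Sw_s(n)=1+O(\eps_n),\qquad w_s(n+1)-w_s(n)=O(\eps_n),\qquad
w_1(n)\sim\frac{n^{-\mu}}\varrho .
\]
\end{lemma}

\begin{proof}
We have $\Phi_{n-s}/\Phi_n=(1-s/n)^\gamma y_ny_{n-1}\cdots y_{n-s+1}$. By \eqref{logE},
$y_{n-i}/y_n=1+\mu i/n+O(\eps_n)$ for fixed $i$. Hence, for fixed $k$ and $s$,
\begin{equation}\label{term}
\binom{n-s+k-1}k\frac{\Phi_{n-s}}{\Phi_n}
=\frac{n^k}{k!}\,y_n^s\Bigl(1+\frac{\theta_{k,s}}n+O(\eps_n)\Bigr),
\end{equation}
where $\theta_{k,s}=\binom k2-ks+\mu\binom s2-\gamma s$. Again by \eqref{logE},
\begin{equation}\label{order}
n^ky_n^s=\varrho^{-s}\,n^{-h/d}\bigl(1+O(n^{-1/d})\bigr),\qquad h=(p-k)+p(s-2k-1),
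\end{equation}
and the last factor is a convergent power series in $n^{-1/d}$. Only pairs with $k\le p$ and
$s\ge2k+1$ occur in \eqref{cs}, the term $2\delta_{s,3}$ corresponding to $(k,s)=(0,3)$. For these
pairs $h$ is a nonnegative integer. So $w_s(n)$ equals a convergent power series in $n^{-1/d}$ up
to $O(\eps_n)$, which gives the second assertion. The third follows from $c_1(n)=1$.

We turn to the sum of the weights. The exponent $h$ vanishes only for $(k,s)=(p,d)$, and then
$b_{p,d}\,n^py_n^d/p!=1+O(n^{-1/d})$ because $b_{p,d}=2^p$. For every other pair, the correction
$\theta_{k,s}/n$ in \eqref{term} contributes $O(\eps_n)$. Extending the sum over $s$ to infinity in
the main terms costs $O(n^py_n^S)=O(n^{-2p})$. Thus
\[
\sum_{s=1}^Sw_s(n)=\sum_{k=0}^p\frac{n^k}{k!}B_k(y_n)+\frac{\theta_{p,d}}n+2y_n^3+O(\eps_n).
\]
The three terms on the right are evaluated as follows.
\begin{itemize}
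\item By \eqref{char}, the main terms of \eqref{Bk} contribute exactly $1$. For $k<p$, the rest of
$B_k$ contributes $O(n^ky_n^{2k+3})=O(n^{-(3p-k)/d})$. This is $O(\eps_n)$ unless $k=p-1$, in which
case the contribution is
\[
\frac{(p-1)2^{p-1}}{(p-1)!}\,\frac{\varrho^{-d}}{n}+O(\eps_n)=\binom p2\frac1n+O(\eps_n).
\]
\item Since $\mu\binom d2=p^2$, we have $\theta_{p,d}=\binom p2-p(p+1)-\gamma d$.
\item By \eqref{order}, $2y_n^3=\delta_{p,1}/n+O(\eps_n)$. Indeed, $\varrho^3=2$ and $3\mu=1$ if
$p=1$, while $3\mu\ge1+1/d$ if $p\ge2$.
\end{itemize}
The total coefficient of $1/n$ is $\delta_{p,1}-2p-\gamma d$, which is $0$ by \eqref{Phi}.
\end{proof}

The remaining terms of \eqref{rec} are controlled by the next lemma.

\begin{lemma}\label{lem:tails}
Uniformly for $S<s\le n$ and for $3\le i<n/2$,
\[
\frac{\Phi_{n-s}}{\Phi_n}=O\bigl(n^{-3p}\,3^{-s}\bigr),\qquad
\frac{\Phi_i\Phi_{n-1-i}}{\Phi_n}=O\bigl(n^{-4\mu}(4/5)^i\bigr).
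\]
\end{lemma}

\begin{proof}
Let $r_j=\Phi_j/\Phi_{j-1}$, so that $r_j\sim\varrho j^\mu$. The first quotient is
$(r_nr_{n-1}\cdots r_{n-s+1})^{-1}$. Its first $S$ factors give $O(n^{-3p})$. The others give
$O(3^{-s})$, since $r_j\ge3$ for all but finitely many $j$. The second quotient is
\[
\frac1{r_n}\prod_{j=1}^i\frac{r_j}{r_{n-1-i+j}} .
\]
As $n-1-i\ge(n-1)/2$, the factor $1/r_n$ and the factors with $j\le3$ give $O(n^{-4\mu})$. As
$n-1-i+j\ge2j$ and $2^{-\mu}\le2^{-1/3}<4/5$, all factors of the product are bounded, and they are
at most $4/5$ once $j$ exceeds a constant.
\end{proof}

\section{From $\Phi_n$ to $f_n$}\label{sec:conv}

Let $v_n=f_n/\Phi_n$ and divide \eqref{rec} by $\Phi_n$. Recall that $a_n=O(2^n)$ and
$c_s(n)=O(2^sn^p)$, and observe that $n^{-2p}$ and $n^{-4\mu}$ are both at most $\eps_n$. By
Lemma~\ref{lem:tails} and the symmetry of the convolution, we obtain for $n\ge S+2$
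\begin{equation}\label{average}
v_n=\sum_{s=1}^Sw_s(n)\,v_{n-s}+R_n,
\end{equation}
where, for some constant $C$,
\begin{equation}\label{Rn}
0\le R_n\le C\eps_n\Bigl(1+\sum_{S<s\le n-2}(2/3)^s\,v_{n-s}
+\sum_{3\le i<n/2}(4/5)^i\,v_iv_{n-1-i}\Bigr).
\end{equation}

\begin{lemma}\label{lem:bounded}
We have $0<\inf_{n\ge2}v_n\le\sup_nv_n<\infty$.
\end{lemma}

\begin{proof}
By \eqref{average} and Lemma~\ref{lem:weights}, $v_n\ge(1-O(\eps_n))\min_{2\le j<n}v_j$. Since
$v_j>0$ for $j\ge2$ and $\sum\eps_n<\infty$, the infimum is positive.

For the upper bound we first show that, for every $K\ge1$,
\begin{equation}\label{descent}
v_n=O\bigl((6K/5)^n\bigr)\quad\Longrightarrow\quad v_n=O(K^n).
\end{equation}
Let $V_n=\max\bigl(1,\max_{j\le n}v_jK^{-j}\bigr)$. Then $v_{n-s}\le V_{n-1}K^n$ for $s\ge1$, and
the hypothesis, applied to $v_i$, gives $v_iv_{n-1-i}=O\bigl((6/5)^iV_{n-1}K^n\bigr)$. As
$\frac45\cdot\frac65<1$, it follows from \eqref{Rn} that $R_n=O(\eps_nV_{n-1}K^n)$. So
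\eqref{average} yields $V_n\le(1+O(\eps_n))V_{n-1}$. Hence $(V_n)$ is bounded, which proves
\eqref{descent}.

By Lemma~\ref{lem:crude} and Corollary~\ref{cor:Phi}, $v_n=O((6/5)^{Jn})$ for some integer
$J\ge1$. Applying \eqref{descent} $J$ times, we get $v_n=O(1)$.
\end{proof}

It remains to pass from boundedness to convergence. In the next lemma, which is independent of the
above, \emph{summable} means absolutely summable in $n$.

\begin{lemma}\label{lem:average}
Let $(v_n)$ be a bounded real sequence, and let $w_1(n),\dots,w_S(n)\ge0$ be defined for large $n$.
Suppose that
\begin{enumerate}
\item[(a)] $\sum_sw_s(n)-1$ and $v_n-\sum_sw_s(n)v_{n-s}$ are summable;
\item[(b)] $w_s(n+1)-w_s(n)$ is summable for each $s$;
\item[(c)] $w_1(n)\ge1/n$ for large $n$.
\end{enumerate}
Then $(v_n)$ converges.
\end{lemma}

\begin{proof}
By (a), the weights are bounded and $\Delta_n=\sum_sw_s(n)(v_n-v_{n-s})$ is summable. We have the
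identity
\[
\sum_sw_s(n)(v_n-v_{n-s})^2=2v_n\Delta_n+\sum_sw_s(n)\bigl(v_{n-s}^2-v_n^2\bigr).
\]
By (b), the last sum differs by a summable sequence from
\[
\sum_s\bigl(w_s(n-s)\,v_{n-s}^2-w_s(n)\,v_n^2\bigr),
\]
whose partial sums over $n$ telescope and are bounded. So the left-hand side of the identity, being
nonnegative, is summable. Keeping only $s=1$ and using (c), we find
\[
\sum_n\frac{(v_n-v_{n-1})^2}{n}<\infty .
\]
Let $I_n$ be the smallest interval containing $v_{n-S+1},\dots,v_n$. By the Cauchy--Schwarz
inequality, $\sum_n|I_n|^2/n<\infty$. Therefore $\liminf|I_n|=0$.

For large $j$ we have $\sum_sw_s(j)\ge\frac12$, so $v_j$ is within $2|\Delta_j|$ of a convex
combination of $v_{j-S},\dots,v_{j-1}$. By induction, for large $n$, all $v_j$ with $j>n$ are
within $2\sum_{i>n}|\Delta_i|$ of $I_n$. Thus
\[
\limsup_jv_j-\liminf_jv_j\le|I_n|+4\sum_{i>n}|\Delta_i|,
\]
and the right-hand side tends to $0$ along a subsequence.
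\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Lemma~\ref{lem:bounded}, $(v_n)$ is bounded, so \eqref{Rn} gives $R_n=O(\eps_n)$. Together with
\eqref{average} and Lemma~\ref{lem:weights}, this verifies the hypotheses of
Lemma~\ref{lem:average}. Hence $(v_n)$ converges, and the limit is positive by
Lemma~\ref{lem:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainp}]
Part (ii) follows from Theorem~\ref{thm:product} and Corollary~\ref{cor:Phi}. Part (i) follows from
(ii) by taking logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
For $p=2$ we have $\mu=\frac25$, $\varrho=2^{1/5}$ and $\beta_2=-\frac35$. It remains to evaluate
\eqref{em}. In the variable $\eta=1/(x+1)$,
\[
\frac{E'(x)}{E(x)}=\frac{2\eta}{1+\eta^2},\qquad N(x)=\frac{(1-\eta)(1-\eta^4)}{8\eta^5}.
\]
Among the integer powers of $\eta$, only $\eta$ itself has a term in $x^{-1}$, and its coefficient
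is $1$. So, for $1\le j\le4$,
\[
e_{5-j}=-\frac{10\cdot8^{-j/5}}{j(5-j)}\,\alpha_j,\qquad
\alpha_j=[\eta^j]\,(1-\eta)^{j/5}\,\frac{(1-\eta^4)^{j/5}}{1+\eta^2}.
\]
The last fraction is $1-\eta^2+(1-j/5)\eta^4+O(\eta^6)$. Hence
\begin{align*}
\alpha_1&=-\tfrac15, & e_4&=2^{-8/5},\\
\alpha_2&=\tbinom{2/5}2-1=-\tfrac{28}{25}, & e_3&=\tfrac7{15}\,2^{4/5},\\
\alpha_3&=-\tbinom{3/5}3+\tfrac35=\tfrac{68}{125}, & e_2&=-\tfrac{17}{75}\,2^{1/5},\\
\alpha_4&=\tbinom{4/5}4-\tbinom{4/5}2+\tfrac15=\tfrac{164}{625}, & e_1&=-\tfrac{41}{500}\,2^{3/5}.
\end{align*}
These are the coefficients in the statement.
\end{proof}

\begin{remark}
For $p=1$ we have $E=1+x$ and $N=x^2(1+x)/2$, and \eqref{em} becomes
$e_{3-j}=-\frac32\,2^{-j/3}\binom{j/3-1}j$ for $j=1,2$. We recover the formula of \cite{BGJ13}:
\[
f_n^{(1)}\sim A_1\,n^{-1/6}\Bigl(\frac{2n}e\Bigr)^{n/3}
\exp\Bigl(\tfrac12(2n)^{2/3}-\tfrac16(2n)^{1/3}\Bigr).
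\]
\end{remark}

\section{Concluding remarks}\label{sec:concl}

The proof in \cite{Bo26} compares $f_n$ with the sequence $g_n$ defined by \eqref{bck} without the
term $zF^2$. We did not need this sequence, but our argument applies to it. We have
$1\le a_n\le g_n\le f_n$ for $n\ge2$, and the only changes are that the convolution disappears from
\eqref{rec} and the term $2\delta_{s,3}$ from \eqref{cs}. The latter removes $\delta_{p,1}$ from
$\gamma$. Thus, for every $p\ge1$, there is a constant $C>0$ with
\[
g_n\sim C\,n^{-2\mu}\prod_{j=1}^nE(x_j).
\]
It follows that $f_n/g_n$ converges for $p\ge2$, and that $f_n/g_n\sim c\,n^{1/3}$ with $c>0$ for
$p=1$. In \cite{Bo26} the second fact is deduced from \cite{BGJ13}, and a direct proof is asked
for. Lemma~\ref{lem:weights} shows where the factor comes from. The terms in which the root is an
application with $\lambda a.a$ on one side have relative weight about $2y_n^3$, and this is
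summable exactly when $p\ge2$.

Like the original proof, ours gives no closed form for the constants $A_p$. It also bypasses the
Borel transform of $(g_n)$ entirely, so it does not reprove the expansion of that function in a
sector, which is an intermediate result of \cite{Bo26}.

\begin{thebibliography}{99}

\bibitem{BM12}
\'A.~Backhausz and T.~F.~M\'ori, \emph{Asymptotics of a renewal-like recursion and an integral
equation}, arXiv:1104.1027.

\bibitem{Bo26}
O.~Bodini, \emph{The asymptotic number of $BCK(p)$-terms}, arXiv:2611.16554, 2026.

\bibitem{BGGJ13}
O.~Bodini, D.~Gardy, B.~Gittenberger and A.~Jacquot, \emph{Enumeration of generalized $BCI$
lambda-terms}, Electron. J. Combin. \textbf{20} (2013), no.~4, P30.

\bibitem{BGJ13}
O.~Bodini, D.~Gardy and A.~Jacquot, \emph{Asymptotics and random sampling for $BCI$ and $BCK$
lambda terms}, Theoret. Comput. Sci. \textbf{502} (2013), 227--238.

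\bibitem{BG14}
O.~Bodini and B.~Gittenberger, \emph{On the asymptotic number of $BCK(2)$-terms}, Proceedings of
the Eleventh Workshop on Analytic Algorithmics and Combinatorics (ANALCO), SIAM, 2014, 25--39.

\bibitem{EFW21}
A.~Elvey Price, W.~Fang and M.~Wallner, \emph{Compacted binary trees admit a stretched
exponential}, J. Combin. Theory Ser. A \textbf{177} (2021), 105306.

\bibitem{EST26}
A.~Elvey Price, J.~Schabanel and P.~Th\'evenin, \emph{Stretched exponential asymptotics for bases
of triangular bootstrap percolation}, arXiv:2607.18901, 2026.

\bibitem{TN11}
B.~Touri and A.~Nedi\'c, \emph{On ergodicity, infinite flow and consensus in random models},
arXiv:1001.1890.

\bibitem{WZ85}
J.~Wimp and D.~Zeilberger, \emph{Resurrecting the asymptotics of linear recurrences}, J. Math.
Anal. Appl. \textbf{111} (1985), 162--176.

\end{thebibliography}

\end{document}
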